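\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\upto}{\upharpoonright}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Seg}{\mathrm{Seg}}

\title[Topological many-one degrees]{A short proof of the structure theorem for topological many-one degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of Kihara's theorem describing, under the axiom of determinacy, the Day-Downey-Westrick many-one degrees of real-valued functions on Cantor space.
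We show that these degrees are just the countably generated initial segments of the Wadge hierarchy which contain its bottom level.
The proof rests on one interpolation lemma, obtained from a Lipschitz game and the Baire property.
It needs neither the Van Wesep-Steel separation theorem nor an analysis of the degrees of $\{0,1,\bot\}$-valued functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Wadge reducibility compares sets by means of continuous preimages.
Under the axiom of determinacy ${\sf AD}$, it arranges the subsets of Cantor space in a hierarchy which is nearly a well-order.
Day-Downey-Westrick \cite{DDW} proposed a counterpart for real-valued functions, in which an approximate comparison of $f(x)$ with a threshold has to be settled by a single question of the same kind about $g$.

\begin{definition}[Day-Downey-Westrick \cite{DDW}]\label{def:m}
Let $f,g\colon 2^\om\to\mathbb{R}$.
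We write $f\leq_\bfm g$ if to all rationals $p$ and $\ep>0$ there correspond rationals $r$ and $\delta>0$ and a continuous map $\theta\colon 2^\om\to 2^\om$ satisfying, for every $x$,
\[
g(\theta(x))<r+\delta\;\Longrightarrow\;f(x)<p+\ep,\qquad
g(\theta(x))>r-\delta\;\Longrightarrow\;f(x)>p-\ep.
\]
\end{definition}

They classified the resulting $\bfm$-degrees of Baire-one functions by means of the Bourgain rank.
Kihara \cite[Theorem 1.2]{Kih} then determined the whole structure.
Below, a {\em semi-well-order} is a well-founded partial order without three pairwise incomparable elements, and $\Theta$ is the least nonzero ordinal onto which the reals cannot be mapped.

\begin{theorem}[Kihara \cite{Kih}; {\sf AD}]\label{thm:main}
The $\bfm$-degrees of functions $2^\om\to\mathbb{R}$ are semi-well-ordered with length $\Theta$.
For $\alpha<\Theta$ zero or a limit ordinal, put
\[
c_\alpha=
\begin{cases}
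2&\mbox{if }\alpha=0,\\
1&\mbox{if $\alpha$ has cofinality }\om,\\
0&\mbox{if $\alpha$ has uncountable cofinality}.
\end{cases}
\]
There are exactly two degrees, which are incomparable, at each rank of the form $\alpha+3n+c_\alpha$ with $n<\om$, and there is exactly one degree at every other rank.
\end{theorem}

Kihara's proof has four parts.
It locates the Wadge degrees of $\{0,1,\bot\}$-valued functions relative to those of sets, and it analyzes an auxiliary $m$-Wadge reducibility \cite[Section 2]{Kih}.
It then decides case by case which degrees of sets come from real-valued functions \cite[Lemma 3.4]{Kih}.
Finally, it excludes all remaining degrees \cite[Lemma 3.5]{Kih} by the theorem of Van Wesep \cite{VWsep} and Steel \cite{St} that exactly one class in each nonselfdual pair has the separation property.

Our aim is to give a proof which bypasses this analysis.
To a function $f$ we attach the family $\W(f)$ of all sets $A$ for which there are rationals $p<q$ and a continuous map $\theta$ such that $f\circ\theta\geq q$ on $A$ and $f\circ\theta\leq p$ off $A$.
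A family of sets is {\em countably generated} if it is the downward closure of a countable family under Wadge reducibility.
For $\X\in\{2^\om,\om^\om\}$, let $\Seg(\X)$ be the collection of all countably generated families of subsets of $\X$ which contain $\emptyset$ and $\X$.
Definition \ref{def:m} applies verbatim to functions on $\om^\om$, and we prove the following for both spaces at once.

\begin{theorem}[{\sf AD}]\label{thm:iso}
Let $\X$ be $2^\om$ or $\om^\om$.
The assignment $f\mapsto\W(f)$ induces an isomorphism from the $\bfm$-degrees of functions $\X\to\mathbb{R}$ onto $(\Seg(\X),\subseteq)$.
\end{theorem}

Theorem \ref{thm:main} follows by listing the members of $\Seg(2^\om)$.
The classical picture of the Wadge hierarchy is used only in this last step.
The proof of Theorem \ref{thm:iso} uses no result of Wadge theory: it consists of an interpolation lemma (Lemma \ref{lem:interpolation}) and one explicit construction (Lemma \ref{lem:realization}).

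Our tools have the following sources.
Reducibility of disjoint pairs and its game go back to Wadge \cite{Wadge}; see also the extended Wadge game of Louveau and Saint-Raymond, presented in \cite[Section 4]{CMM}.
Composing infinitely many strategies and appealing to the Baire property is the method of Martin and Monk (see \cite[Theorem 21.15]{Kec}).
Steel \cite{St} adapted it to disjoint pairs in order to prove his half of the separation theorem, and the proof of Lemma \ref{lem:interpolation} is a variant of his argument.
The saving comes from applying it directly to the two halves of an interval of values of $f$, so that no pointclasses are involved.
The function in Lemma \ref{lem:realization} is modeled on the one in \cite[Lemma 3.4 (2)]{Kih}; here it serves for all degrees other than the least one.

\subsection{Conventions and notations}

As in \cite{Kih}, we work in ${\sf ZF}+{\sf DC}+{\sf AD}$.
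In particular, every subset of $2^\om$ has the Baire property.
Throughout, $\X=k^\om$, where $k$ is $2$ or $\om$.
Concatenation is written as juxtaposition, $[\sigma]$ is the set of infinite sequences extending the string $\sigma$, and $z\upto n$ consists of the first $n$ digits of $z$.
Sets are identified with their characteristic functions, and $\emptyset$ and $\X$ are called {\em trivial}.

For $P,Q\colon\X\to\{0,1,\bot\}$, we write $P\leq_wQ$ if some continuous $\theta\colon\X\to\X$ satisfies
\[
P(x)\neq\bot\;\Longrightarrow\;Q(\theta(x))=P(x)
\]
for all $x$.
This relation is reflexive and transitive, and on sets it is the usual Wadge reducibility.

\subsection{The Wadge degrees on Cantor space}

We recall the classical description of the Wadge hierarchy, due to Wadge, Martin-Monk, Steel-Van Wesep and, for its length, Solovay \cite{Wadge,VW,Sol}.
For the Cantor space version stated here, see \cite[Section 1]{CMS} and also \cite{AC}.
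Zero and the limit ordinals count as even.

\begin{fact}\label{fact:Wadge}
The Wadge degrees of subsets of $2^\om$ are well-founded, with ranks running through the ordinals below $\Theta$, and $A<_wB$ whenever $A$ has smaller rank than $B$.
At each even rank there are exactly two degrees, which are incomparable and are exchanged by complementation.
At each odd rank there is exactly one degree.
The sets of rank $0$ are the trivial ones.
\end{fact}

The parity pattern is the Steel-Van Wesep analysis of selfdual sets combined with compactness.
By that analysis (see \cite[Corollary 5.5]{CMM}), a selfdual set $A$ agrees with a nonselfdual set $<_wA$ on each piece of some clopen partition.
On $2^\om$ the partition is finite.
If $B$ has the largest rank among these finitely many sets, then the degree of $A$ is the join of those of $B$ and its complement.
So the selfdual ranks are precisely the successors of the nonselfdual ones.

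\section{Interpolating a set between level sets}\label{sec:interpolation}

\subsection{Level sets}

For $f\colon\X\to\mathbb{R}$ and rationals $p<q$, define
\[
f_{p,q}(x)=
\begin{cases}
0&\mbox{if }f(x)\leq p,\\
1&\mbox{if }f(x)\geq q,\\
\bot&\mbox{otherwise}.
\end{cases}
\]
In this notation,
\[
\W(f)=\{A\subseteq\X:A\leq_wf_{p,q}\mbox{ for some rationals }p<q\}.
\]
This family is downward closed, and constant maps show that it contains both trivial sets.

\begin{obs}\label{obs:m}
We have $f\leq_\bfm g$ if and only if every $f_{p,q}$ is $\leq_w$ some $g_{r,s}$.
\end{obs}

\begin{proof}
The contrapositives of the two implications in Definition \ref{def:m} say that $\theta$ witnesses $f_{p-\ep,p+\ep}\leq_wg_{r-\delta,r+\delta}$.
\end{proof}

\subsection{The interpolation lemma}

\begin{lemma}\label{lem:interpolation}
For any $f\colon\X\to\mathbb{R}$ and rationals $p<q$, there is $A\in\W(f)$ such that $f_{p,q}\leq_wA$.
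\end{lemma}

\begin{proof}
Let $t=(p+q)/2$, and put $Q=f_{p,q}$, $P_0=f_{p,t}$ and $P_1=f_{t,q}$.
For every $x\in\X$, the following hold.
\begin{itemize}
\item[(a)] At least one of $P_0(x)$, $P_1(x)$ differs from $\bot$, since $f(x)\geq t$ or $f(x)\leq t$.
\item[(b)] If $Q(x)\neq\bot$, then $P_0(x)=P_1(x)=Q(x)$.
\end{itemize}
For $i<2$, consider the game $G_i$ in which Players I and II alternately play elements of $k$, with I moving first.
Player I produces $y\in\X$, Player II produces $x\in\X$, and II wins if and only if
\[
P_i(x)\neq\bot\quad\mbox{and}\quad Q(y)\in\{P_i(x),\bot\}.
\]
Suppose that II has a winning strategy in some $G_i$, viewed as a continuous map $\eta\colon y\mapsto x$.
Then $A=P_i\circ\eta$ omits the value $\bot$, so it is a set.
We have $A\leq_wP_i$ via $\eta$, and $Q\leq_wA$ via the identity.
Hence $A$ is as required.

Otherwise, by ${\sf AD}$, Player I has winning strategies in both games.
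We derive a contradiction.
The strategies are maps $\theta_0,\theta_1\colon\X\to\X$ such that
\begin{equation}\label{eq:flip}
P_i(x)\neq\bot\;\Longrightarrow\;Q(\theta_i(x))=1-P_i(x).
\end{equation}
As I moves first, the first $n+1$ digits of $\theta_i(x)$ depend only on the first $n$ digits of $x$.
Thus, for $z\in 2^\om$, all values of $\theta_{z(0)}\circ\dots\circ\theta_{z(n)}$ share their first $n+1$ digits.
Therefore the limit
\[
\pi(z)=\lim_{n\to\infty}\theta_{z(0)}\circ\dots\circ\theta_{z(n)}(0^\om)
\]
exists, and $\pi(iz)=\theta_i(\pi(z))$ by continuity of $\theta_i$.
For $j<2$, let
\[
Z_j=\{z\in 2^\om:Q(\pi(z))=j\}.
\]
These two sets are disjoint.
Applying (\ref{eq:flip}) to $x=\pi(z)$, we obtain from (a) and (b), respectively:
\begin{itemize}
\item[(a$'$)] For every $z$, at least one of $0z$, $1z$ belongs to $Z_0\cup Z_1$.
\item[(b$'$)] If $z\in Z_j$, then both $0z$ and $1z$ belong to $Z_{1-j}$.
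\end{itemize}
By (a$'$), the four sets $\{z:iz\in Z_j\}$ with $i,j<2$ cover $2^\om$, so some $Z_j$ is nonmeager.
By the Baire property, this $Z_j$ is comeager in some $[\tau]$.
Take a binary string $\sigma$ of odd length which extends $\tau$.
By (b$'$), the map $z\mapsto\sigma z$ sends $Z_j$ into $Z_{1-j}$, and hence $Z_{1-j}$ is comeager in $[\sigma\tau]$.
But $[\sigma\tau]\subseteq[\tau]$, so $Z_j$ is comeager in $[\sigma\tau]$ as well.
This contradicts $Z_0\cap Z_1=\emptyset$.
\end{proof}

\section{The $\bfm$-degrees as initial segments}

\subsection{Realizing an initial segment}

\begin{lemma}\label{lem:realization}
Every $S\in\Seg(\X)$ is equal to $\W(f)$ for some $f\colon\X\to\mathbb{R}$.
\end{lemma}

\begin{proof}
If $S=\{\emptyset,\X\}$, take $f$ constant.
Otherwise, since the trivial sets reduce to every nontrivial set, $S$ is generated by a sequence $(A_n)_{n\in\om}$ of nontrivial sets, possibly with repetitions.
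Define
\[
f(0^\om)=0,\qquad f(0^nax)=2^{A_n(x)-n}\quad(n\in\om,\ 0<a<k,\ x\in\X).
\]
The map $x\mapsto 0^n1x$ reduces $A_n$ to $f_{2^{-n},2^{1-n}}$.
Thus $S\subseteq\W(f)$.

Conversely, the identity reduces $f_{p,q}$ to the set $B=\{x:f(x)\geq q\}$, so it suffices to show that $B\in S$.
If $q\leq 0$ or $q>2$, then $B$ is trivial.
Otherwise, $2^{-n}<q\leq 2^{1-n}$ for some $n\in\om$.
Then $B$ includes the complement of $[0^n]$ and is disjoint from $[0^{n+1}]$, while $0^nax\in B$ if and only if $x\in A_n$, for $a\neq 0$.
Send the complement of $[0^n]$ to a point of $A_n$, send $[0^{n+1}]$ to a point outside $A_n$, and send $0^nax$ to $x$.
This continuous map witnesses $B\leq_wA_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Given $f$, use Lemma \ref{lem:interpolation} and countable choice to pick sets $A_{p,q}\in\W(f)$ with $f_{p,q}\leq_wA_{p,q}$.
These sets generate $\W(f)$, so $\W(f)\in\Seg(\X)$.

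If $f\leq_\bfm g$, then $\W(f)\subseteq\W(g)$ by Observation \ref{obs:m}.
If $\W(f)\subseteq\W(g)$, then for all $p<q$ there are $r<s$ with $f_{p,q}\leq_wA_{p,q}\leq_wg_{r,s}$, and so $f\leq_\bfm g$.
Surjectivity is Lemma \ref{lem:realization}.
\end{proof}

\subsection{Counting the ranks}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:iso}, we only have to describe $\Seg(2^\om)$, which we do using Fact \ref{fact:Wadge}.
For $\gamma<\Theta$, let $D_\gamma$ be the family of sets of Wadge rank less than $\gamma$.
For even $\gamma$, let $E^0_\gamma$ and $E^1_\gamma$ be the families obtained by adding to $D_\gamma$ one of the two degrees of rank $\gamma$.
They are incomparable and lie strictly between $D_\gamma$ and $D_{\gamma+1}$.

Let $S\in\Seg(2^\om)$ be generated by $(A_n)_{n\in\om}$.
Every member of $S$ reduces to the set $\{0^n1x:n\in\om,\ x\in A_n\}$, so the ranks in $S$ are bounded below the limit ordinal $\Theta$.
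Let $\gamma$ be least such that $S$ omits a set of rank $\gamma$.
Then $S$ includes $D_\gamma$ and, being downward closed, contains no set of rank above $\gamma$.
Hence $S$ is one of $D_\gamma$, $E^0_\gamma$, $E^1_\gamma$.

We next check which of these families belong to $\Seg(2^\om)$.
All of them contain both trivial sets, except for $D_0$, $E^0_0$ and $E^1_0$.
Each $E^i_\gamma$ is generated by one set, and each $D_{\gamma+1}$ by at most two.
For a limit ordinal $\gamma>0$, a subfamily of $D_\gamma$ generates it if and only if its ranks are cofinal in $\gamma$.
So $D_\gamma$ is countably generated if and only if $\gamma$ has cofinality $\om$.

Now let $\alpha<\Theta$ be zero or a limit ordinal.
In increasing order, the families with subscript in $[\alpha,\alpha+\om)$ form the block
\[
D_\alpha,\ \ \{E^0_\alpha,E^1_\alpha\},\ \ D_{\alpha+1},\ \ D_{\alpha+2},\ \ \{E^0_{\alpha+2},E^1_{\alpha+2}\},\ \ D_{\alpha+3},\ \ D_{\alpha+4},\ \ \dots
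\]
Counting from $0$, the incomparable pairs are in the positions $3n+1$.
To pass to $\Seg(2^\om)$, we delete nothing if $\alpha$ has cofinality $\om$, the first term if $\alpha$ has uncountable cofinality, and the first two terms if $\alpha=0$.
The pairs are then in the positions $3n+1$, $3n$ and $3n+2$, respectively, that is, in the positions $3n+c_\alpha$.
Each block still has length $\om$, and the blocks follow one another in the order of their indices $\alpha$.
Hence the block with index $\alpha$ occupies exactly the ranks in $[\alpha,\alpha+\om)$, and the total length is $\Theta$.
\end{proof}

Since $\W(-f)$ consists of the complements of the members of $\W(f)$, the two degrees in each pair are exchanged by $f\mapsto -f$.

If $f$ is Borel, then the games $G_i$ and the sets $Z_j$ in Lemma \ref{lem:interpolation} are Borel, because $\pi$ is continuous.
Likewise, Borel generators give a Borel function in Lemma \ref{lem:realization}.
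So for Borel functions the proof goes through in ${\sf ZFC}$, with $\Theta$ replaced by the length of the Wadge hierarchy of Borel sets.

\subsection{Baire space}

Theorem \ref{thm:iso} also yields Kihara's description of the $\bfm$-degrees on $\om^\om$.
The {\em sections} of $P\colon\om^\om\to\{0,1,\bot\}$ are the functions $x\mapsto P(nx)$ for $n\in\om$.
One writes $P\leq_{mw}Q$ if every section of $P$ is $\leq_w$ some section of $Q$, and ${\rm Lev}_f$ for the function whose sections enumerate the $f_{p,q}$.
Thus $f\leq_\bfm g$ if and only if ${\rm Lev}_f\leq_{mw}{\rm Lev}_g$.

The sections of a nontrivial set $A$ generate a member of $\Seg(\om^\om)$, and every member arises in this way.
If they generate $\W(f)$, then $A\equiv_{mw}{\rm Lev}_f$ by Lemma \ref{lem:interpolation}.
Hence, by Theorem \ref{thm:iso}, $f\mapsto{\rm Lev}_f$ identifies the $\bfm$-degrees on $\om^\om$ with the $\leq_{mw}$-degrees of nontrivial sets.
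This is \cite[Theorem 3.3]{Kih}.

\end{document}
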